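\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\DP}{\textsc{DeferAndPeel}}

\title{Density-Dependent Graph Orientation in Scalable MPC:\\ A Short Proof by Degree Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghaffari and Grunau [PODC'25] showed that a graph of arboricity $\lambda$ can be oriented with outdegree $O(\lambda\log\log n)$ in $\poly(\log\log n)$ rounds of massively parallel computation (MPC), with strongly sublinear local memory and near-linear global memory. We give a short proof of their theorem, including its deterministic case. The earlier proofs exponentiate and prune tree-shaped views of the graph. Ours only compares degrees with two thresholds and collects ordinary neighborhoods. Each of $\lceil\log\log n\rceil$ phases gives every vertex $O(\lambda)$ outgoing edges and, in return, roughly takes the square root of the maximum degree. A phase is a variant of a distributed decomposition of Brandt and Narayanan, and its analysis is one paragraph of counting.
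\end{abstract}

\section{Introduction}
This paper gives an elementary proof that scalable MPC algorithms can orient a graph with outdegree $O(\lambda\log\log n)$ in $\poly(\log\log n)$ rounds. After fixing the model and recalling the known proofs, we state the result and explain the idea.

\subsection{Models and Basic Definitions}
\paragraph{The MPC Model.} The input is a simple graph $G=(V,E)$ with $n$ vertices and $m\ge1$ edges, spread over a number of machines~\cite{KSV10,GSZ11}. In the \emph{scalable} regime, the \emph{local memory} of a machine is $n^\delta$ words of $O(\log n)$ bits, for a constant $\delta\in(0,1)$. In one round, a machine computes on its data and then exchanges at most $n^\delta$ words with the others. The \emph{global memory} is the memory of all machines together. Logarithms are binary, hidden constants may depend on $\delta$, and $n$ is assumed to be sufficiently large.

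\paragraph{Density, Arboricity, and Orientations.} The \emph{density} $\alpha(F)$ of a graph $F$ is the least number such that every vertex set $S$ spans at most $\alpha(F)|S|$ edges. It does not increase when we pass to a subgraph. The \emph{arboricity} $\lambda$ of $G$ is the least number of forests that cover $E$. Rooting these forests gives an orientation of outdegree at most $\lambda$, and a graph with an orientation of outdegree at most $k$ has density at most $k$. In particular, $\alpha(G)\le\lambda$. Our algorithms are not told $\lambda$.

\subsection{State of the Art}
\paragraph{Peeling.} Barenboim and Elkin~\cite{BE08} obtain outdegree $(2+\varepsilon)\lambda$ in $O(\log n)$ distributed rounds: all vertices of degree at most $(2+\varepsilon)\lambda$ orient their edges outward and leave, and this is repeated. Ghaffari, Lattanzi, and Mitrovi\'c~\cite{GLM19} compress this process into $\sqrt{\log n}\cdot\poly(\log\log n)$ rounds of scalable MPC.

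\paragraph{Exponentiation with Pruning.} Ghaffari and Grunau~\cite{GG25} reached $\poly(\log\log n)$ rounds, with outdegree $O(\lambda\log\log n)$. They unfold each neighborhood into a rooted tree, and alternately double its depth and prune the heaviest subtrees at every node. Their analysis tracks the neighbors lost to pruning, bounds the tree sizes by path counts in a reference layering, and merges the partial layerings found in different trees. Mitrovi\'c, Pan, and Sheu~\cite{MPS26} refine this method by pruning less often. They get a $(2+\varepsilon)(t+1)$-approximation of the optimal outdegree in $(\log n)^{1/(t+2)}\poly(\log\log n)$ rounds, and hence outdegree $O(\lambda\log\log n/\log\log\log n)$ in $\poly(\log\log n)$ rounds. We know of no earlier proof that avoids pruned tree views.

\subsection{Our Results}
We reprove the main theorem of~\cite{GG25}, stated here with explicit round and memory bounds.

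\begin{restatable}{theorem}{OrientationThm}\label{thm:main}
Fix constants $\delta\in(0,1)$ and $c\ge1$. Given any graph with $n$ vertices, $m$ edges, and arboricity $\lambda$, a randomized MPC algorithm finds an orientation of outdegree $O(\lambda\log\log n)$ with high probability. It takes $O((\log\log n)^4)$ rounds, $n^\delta$ words of local memory, and $O((m+n)\log n)$ words of global memory. If $\lambda\le(\log n)^{c\log\log n}$, it uses no randomness and always succeeds.
\end{restatable}

The only outside results used in the proof are constant-round sorting and prefix sums. Changing one parameter lowers the outdegree to the $O(\lambda\log\log n/\log\log\log n)$ of~\cite{MPS26}; see Remark~\ref{rem:base}.

\paragraph{Discussion.} The algorithm of~\cite{GG25} also produces a layering of the vertices, from which that paper derives its coloring theorem. Our orientation may contain directed cycles, so it does not come with a layering. This is no loss: Section~\ref{sec:layers} shows that any orientation of small outdegree can be converted into such a layering. That section is not needed for Theorem~\ref{thm:main}. We do not revisit the step from a layering to a coloring.

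\subsection{Technical Overview}
In a graph of maximum degree $\Delta$, simulating $r$ iterations of peeling requires neighborhoods of size $\Delta^{O(r)}$, but it shrinks the graph only by a factor of $2^{\Theta(r)}$. Pruning deals with this gap by making the neighborhoods smaller. We instead make the graph shrink faster.

Before each peeling step, we set aside, or \emph{defer}, all edges whose two endpoints have degree at most $4\lambda q$. With this extra step, every iteration divides the number of edges by $q$. If $\Delta=4\lambda q^2$, then, up to the dependence on $\lambda$, the graph shrinks at a rate polynomially related to the rate at which neighborhoods grow. Ordinary graph exponentiation therefore simulates the whole process quickly, in the memory vacated by the removed edges.

At the end, each vertex has at most $2\lambda$ outgoing edges, and the deferred edges form a graph of maximum degree at most $4\lambda q$. We repeat on that graph with $\sqrt q$ in place of $q$. After $\lceil\log\log n\rceil$ such phases the maximum degree is $O(\lambda)$, and the remaining edges can be oriented arbitrarily.

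\subsection{Other Related Work}
\paragraph{Sources of the Ingredients.} The decomposition computed in one phase is essentially due to Brandt and Narayanan~\cite[Section~4]{BN25}, who build on a process for trees by Chang et al.~\cite{CHLPU20}. In $O(\log_{D/\lambda}n)$ distributed rounds, they split a graph into a part of maximum degree $D\ge5\lambda$ and a part of outdegree $2\lambda$, and they apply this to problems such as edge coloring. Our Algorithm~\ref{alg:dp} removes edges where theirs removes vertices, and Lemma~\ref{lem:dp} is the counterpart of their analysis.

Reducing the maximum degree polynomially per phase, and simulating each phase by exponentiation, is the strategy of the MPC algorithms for matching and maximal independent set in sparse graphs~\cite{BFU18,BBD19}. Spending freed memory on larger neighborhoods appears in~\cite{ASSWZ18,GG25}. Guessing $\lambda$ and partitioning the edges at random are done as in~\cite{GG25}. Our contribution is the observation that the decomposition, iterated at doubly exponentially decreasing thresholds, solves the orientation problem and makes pruning unnecessary.

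\paragraph{Forests and Adaptive MPC.} Grunau et al.~\cite{GLMPU23} orient forests with outdegree $2$ in $O(\log\log n)$ rounds. Latypov et al.~\cite{LMPU24} compute layerings of sparse graphs in the stronger adaptive MPC model.

\section{Preliminaries}
This section records standard tools. A graph is stored as a list of edges, so isolated vertices cost nothing.

\paragraph{Primitives.} Sorting and prefix sums, for an associative operation, on $N\le\poly(n)$ records of $O(1)$ words take $O(1)$ deterministic rounds and $O(N+n)$ global memory~\cite{Goo99,GSZ11}. So we can count the records with each key, which computes degrees. We can also look up records by key: sort the requests together with the records, and copy each record to its requests by a prefix computation. Finally, we can \emph{join} two lists, that is, list all pairs of records with equal keys. For this, prefix sums reserve $a_xb_x$ output positions for a key $x$ that occurs $a_x$ and $b_x$ times in the two lists, and each position looks up its two records. A join takes $O(1)$ rounds, with $N$ now counting both input and output.

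\medskip
The \emph{distance} between two edges is their distance in the line graph. The \emph{$\rho$-ball} of an edge $e$ is the set of edges at distance at most $\rho$ from $e$. Balls can be collected by the doubling technique of Lenzen and Wattenhofer~\cite{LW10}.

\begin{lemma}[Graph Exponentiation]\label{lem:balls}
Let $F$ have $m'\le n^2$ edges and maximum degree at most $\Delta$, and let $\rho\ge2$ be an integer with $(2\Delta)^\rho\le n^{\delta/2}$. In $O(\log\rho)$ deterministic rounds and $O(m'(2\Delta)^\rho+n)$ global memory, we can arrange that the $\rho$-ball of each edge is held by a single machine.
\end{lemma}
\begin{proof}
Join the vertex--edge incidences with themselves to get a list $C_1$ of the pairs $(e,f)$ of edges that share an endpoint, including $e=f$. Joining $C_a$ and $C_b$ on the middle edge gives a list $C_{a+b}$, so $O(\log\rho)$ joins produce $C_\rho$. Counting repetitions, $C_j$ contains at most $(2\Delta)^j$ pairs with first entry $e$, and their second entries form the $j$-ball of $e$. Sort $C_\rho$ by first entry, and move each group, of at most $n^{\delta/2}$ pairs, to one machine.
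\end{proof}

For an integer $P\ge1$, let $G_P$ be the following random graph on $V\times\{1,\dots,P\}$. Each edge $\{u,v\}$ of $G$ independently draws a uniform index $j$ and becomes the edge $\{(u,j),(v,j)\}$.

\begin{lemma}[Edge Partitioning]\label{lem:split}
If $\lambda/\log n\le P\le n$, then $\alpha(G_P)\le\lceil6\log n\rceil$ with probability at least $1-n^{-4}$.
\end{lemma}
\begin{proof}
Let $k=\lceil6\log n\rceil$, and let $G_P$ inherit a fixed orientation of $G$ of outdegree at most $\lambda$. A given vertex $(v,j)$ has $k$ or more outgoing edges with probability at most
$\binom{\lambda}{k}P^{-k}\le(\mathrm e\lambda/(kP))^k\le2^{-k}\le n^{-6}$.
There are at most $n^2$ such vertices.
\end{proof}

\section{Edge-Orientation Algorithm}
We describe one phase, implement it in MPC, and then chain the phases. Throughout, the integer $k\ge1$ is a guess for the density, and the integer $q\ge2$ is the rate at which the graph should shrink.

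\subsection{Defer + Peel}
Each of the two steps below acts on all edges simultaneously, using the degrees in the current graph $F$ at the start of that step.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{A graph $F$ and integers $k\ge1$, $q\ge2$}
\KwOut{A subgraph $R$ of deferred edges, and an orientation of all other edges}
$R\gets\emptyset$\;
\While{$F$ has an edge}{
\textbf{Defer:} Move from $F$ to $R$ every edge whose endpoints both have degree at most $4kq$.\;
\textbf{Peel:} Delete from $F$ every edge that has an endpoint of degree at most $2k$. Orient it away from that endpoint (from the smaller identifier if both qualify).\;
}
\caption{DeferAndPeel}\label{alg:dp}
\end{algorithm}
\medskip

Let $F_t$ be the graph left after $t$ iterations, and let $m_t$ be its number of edges.

\begin{lemma}\label{lem:dp}
In $\DP(F,k,q)$, every vertex gets at most $2k$ outgoing edges and at most $4kq$ deferred edges. If $\alpha(F)\le k$, then $m_{t+1}\le m_t/q$ for every $t$.
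\end{lemma}
\begin{proof}
A vertex gets outgoing edges only once its degree is at most $2k$, and it gets deferred edges only once its degree is at most $4kq$. This proves the first statement.

Let $H$ be the set of vertices of degree more than $4kq$ in $F_t$. Degrees sum to $2m_t$, so $|H|\le m_t/(2kq)$. Let $X$ be the set of vertices outside $H$ that still have more than $2k$ edges after the next Defer step. These edges were not deferred, so they all lead to $H$. Since $\alpha(F)\le k$,
\[
2k|X|\le k\bigl(|X|+|H|\bigr),\qquad\text{that is,}\qquad |X|\le|H|.
\]
An edge that survives the Peel step has both endpoints in $X\cup H$. Therefore
\[
m_{t+1}\le k\bigl(|X|+|H|\bigr)\le2k|H|\le m_t/q.\qedhere
\]
\end{proof}

\subsection{Exponentiate}
\begin{lemma}\label{lem:mpc}
Let $F$ have at most $m$ edges and maximum degree at most $\Delta$, where $\Delta\ge q$ is given. There is a deterministic algorithm with $n^\delta$ local memory and $O(m+n)$ global memory that, in $O(\log_q\Delta\cdot(\log\log n)^2)$ rounds, either computes the output of $\DP(F,k,q)$ or reports failure. It does not fail if $\alpha(F)\le k$.
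\end{lemma}
\begin{proof}
We execute the iterations in blocks. Suppose that a block starts with $F_t$. If $m_t=0$, we are done. If $m_t>m/q^t$, we report failure; by Lemma~\ref{lem:dp}, this cannot happen when $\alpha(F)\le k$. Otherwise $q^t\le m\le n^2$, and in particular $t\le2\log n$. Let $r\ge0$ be the largest integer with
\[
(2\Delta)^{2r}\le q^{\delta t/4}.
\]
If $r=0$, the block executes one iteration directly, by computing degrees twice.

If $r\ge1$, the block collects the $2r$-ball of every edge of $F_t$ using Lemma~\ref{lem:balls}. This takes $O(\log\log n)$ rounds, as $r\le t$. The memory bounds hold because
\[
(2\Delta)^{2r}\le(n^2)^{\delta/4}=n^{\delta/2}
\qquad\text{and}\qquad
m_t(2\Delta)^{2r}\le m_tq^t\le m.
\]
What a Defer or Peel step does to an edge depends only on which edges at distance at most $1$ from it are still present. So the $2r$-ball of an edge determines its fate in the next $r$ iterations. The machine holding the ball computes this fate, and we obtain $F_{t+r}$.

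It remains to count the blocks. We have $r=\lfloor\gamma t\rfloor$ for $\gamma=\delta/(8\log_q(2\Delta))$, so a block increases $t$ by $\max\{1,\lfloor\gamma t\rfloor\}\ge\gamma t/2$. After the first block, $t$ thus doubles every $\lceil2/\gamma\rceil=O(\log_q\Delta)$ blocks. It can double only $O(\log\log n)$ times.
\end{proof}

\subsection{Complete Orientation}
Let $I=\lceil\log\log n\rceil$.

\begin{lemma}\label{lem:orient}
Let $F$ have at most $m$ edges and maximum degree at most $n$. There is a deterministic algorithm with $n^\delta$ local memory and $O(m+n)$ global memory that, in $O((I+\log k)(\log\log n)^2)$ rounds, either orients $F$ with outdegree at most $(2I+8)k$ or reports failure. It does not fail if $\alpha(F)\le k$.
\end{lemma}
\begin{proof}
Put $q_i=2^{2^i}$ and $R_I=F$. For $i=I-1,\dots,0$, run $\DP(R_{i+1},k,q_i)$, and let $R_i$ be the graph of deferred edges. Each $R_i$ has maximum degree at most $4kq_i$. For $i=I$ this holds because $q_I\ge n$, and for $i<I$ it follows from Lemma~\ref{lem:dp}. In particular, $R_0$ has maximum degree at most $8k$, and we orient it arbitrarily. Each of the $I$ phases adds at most $2k$ to the outdegree of a vertex, so the total is at most $(2I+8)k$.

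We implement phase $i$ by Lemma~\ref{lem:mpc} with $\Delta=4kq_{i+1}=4kq_i^2$, and report failure if a phase fails. All $R_i$ are subgraphs of $F$, so no phase fails if $\alpha(F)\le k$. The round bound follows from
\[
\sum_{i=0}^{I-1}\log_{q_i}(4kq_i^2)=\sum_{i=0}^{I-1}\Bigl(2+\frac{\log(4k)}{2^i}\Bigr)\le2I+2\log(4k).\qedhere
\]
\end{proof}

All that is left is to guess $k$, and to split the graph if its arboricity is large.

\OrientationThm*
\begin{proof}
Let $K=(\log n)^{c\log\log n}$. Apply Lemma~\ref{lem:orient} to $G$ for all powers of two $k<2K$ in parallel. If some run succeeds, output the orientation from the smallest successful $k$. Every run with $k\ge\lambda$ succeeds, so this $k$ is less than $2\lambda$, and the outdegree is $O(\lambda\log\log n)$. If $\lambda\le K$, then some run has $k\ge\lambda$, and we finish without using randomness.

If all runs fail, then $\lambda>K\ge\log n$. In that case, for all powers of two $P\le n$ in parallel, apply Lemma~\ref{lem:orient} to $G_P$ with $k=\lceil6\log n\rceil$. Take the smallest successful $P$, and give each edge of $G$ the direction of its copy in $G_P$. One of the values tried lies in $[\lambda/\log n,\,2\lambda/\log n)$, and by Lemma~\ref{lem:split} its run succeeds with probability at least $1-n^{-4}$. Each vertex has $P$ copies, so in this event its outdegree is at most
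\[
P\cdot(2I+8)k\le\frac{2\lambda}{\log n}\cdot(2I+8)\lceil6\log n\rceil=O(\lambda\log\log n).
\]

Every run has $\log k=O((\log\log n)^2)$ and therefore takes $O((\log\log n)^4)$ rounds. There are $O(\log n)$ runs, each on its own machines with $O(m+n)$ words of global memory.
\end{proof}

\begin{remark}\label{rem:base}
For an integer $b\ge2$, use $q_i=2^{b^i}$ and $I=\lceil\log_b\log n\rceil$ in Lemma~\ref{lem:orient}. Phase $i$ then has $\Delta=4kq_i^b$, so the sum in that proof is at most $bI+2\log(4k)$, and nothing else changes. With $b=\lceil\log\log n\rceil$, this proves Theorem~\ref{thm:main} with outdegree $O(\lambda\log\log n/\log\log\log n)$ and the same round and memory bounds.
\end{remark}

\section{Layer Assignment}\label{sec:layers}
We close by recovering a layering from an orientation. The idea is to rank the vertices by the number of directed walks that end at them. Ranking by walk counts goes back to Katz~\cite{Kat53}, and a similar double counting of paths appears in the analysis of~\cite{GG25}.

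\begin{lemma}\label{lem:layers}
Suppose we are given an integer $d\ge1$ and an orientation of $G$ of outdegree at most $d$. In $O(\log(2d)\cdot(\log\log n)^2)$ deterministic rounds, with $n^\delta$ local memory and $O(m+n)$ global memory, we can compute a function $\ell\colon V\to\{1,2,\dots\}$ such that
\begin{enumerate}
\item every vertex $v$ has fewer than $3d$ neighbors $u$ with $\ell(u)\ge\ell(v)$, and
\item for every integer $t\ge0$, at most $n/2^t$ vertices $v$ have $\ell(v)>t$.
\end{enumerate}
\end{lemma}
\begin{proof}
We again work in blocks. Suppose that layers $1,\dots,t$ have been formed and that the set $U$ of unassigned vertices satisfies $1\le|U|\le n/2^t$. Let $r=\max\{1,\lfloor t/\log(2d)\rfloor\}$. For $v\in U$, let $w_j(v)$ be the number of directed walks with $j$ edges in $G[U]$ that end at $v$; thus $w_0(v)=1$. Set $\ell(v)=t+j$ for the least $j\in\{1,\dots,r\}$ with $w_j(v)<(2d)^j$, if there is one. The next block starts at $t+r$.

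At most $d^j$ walks with $j$ edges start at any vertex, so $\sum_{v\in U}w_j(v)\le|U|d^j$. Hence at most $|U|/2^j$ vertices remain after layer $t+j$, which gives the second property. For the first, let $\ell(v)=t+j$. Every in-neighbor $u$ with $\ell(u)\ge t+j$ lies in $U$ and contributes $w_{j-1}(u)\ge(2d)^{j-1}$ to $w_j(v)<(2d)^j$. So $v$ has fewer than $2d$ such in-neighbors, and it has at most $d$ out-neighbors.

To compute the counts, we list all walks with at most $r$ edges, storing only the endpoints and length of each. If $r=1$, the edge list suffices. Otherwise $(2d)^r\le2^t$, so there are at most $|U|(r+1)d^r\le|U|(2d)^r\le n$ walks. Given the walks of length at most $a$, we join those of length $a$ with those of lengths $1,\dots,\min\{a,r-a\}$. After $O(\log r)$ such joins the list is complete. Since $t\le\log n$, a block takes $O(\log\log n)$ rounds. As in Lemma~\ref{lem:mpc}, $t$ doubles every $O(\log(2d))$ blocks.
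\end{proof}

For $\lambda\le(\log n)^{O(\log\log n)}$, Theorem~\ref{thm:main} and Lemma~\ref{lem:layers} deterministically give $O(\log n)$ layers with geometrically decaying size bounds, in which each vertex has $O(\lambda\log\log n)$ neighbors in its own or higher layers. This takes $O((\log\log n)^4)$ rounds. These are the properties of the layering that the coloring argument of~\cite[Section~4]{GG25} uses.

\end{document}
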